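# Power thresholds and stability of (2+1)D surface solitons at the interface between a linear medium and a nonlocal nonlinear medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze (2+1)D solitons at a flat interface between a linear medium and a medium with degree of nonlocality $d$, whose nonlinear index is held at a value $\phi_d$ on the interface. Simulations have suggested that single and dipole solitons in this system are stable and need no threshold power. We prove that single solitons are thresholdless exactly when $d^2\phi_d$ exceeds a value given by a Bessel equation, and that stable ones then exist at every power. Dipoles, in contrast, always have a threshold. For large $d^2\phi_d$ we obtain its leading term and the exact cutoff of the low-power dipoles. We also prove that the least-energy dipoles are spectrally stable, with no symmetry imposed on the perturbation, up to powers far above the threshold.

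## 1. Introduction

A nonlocal response can bind out-of-phase beams that would repel each other in a Kerr medium. Such bound states have been computed in uniform media in one [1] and two [2,3] transverse dimensions. In the latter case a minimum power was found, and the numerical conclusions on stability differ. The stationary equations also describe quadratic solitons [4], for which one-dimensional multipulses are known to emerge where the decay rates of the two components coincide [5].

Interfaces support further states. Nonlocal surface solitons were observed in lead glass [6], and stable surface dipoles were found numerically at a thermally insulating boundary [7]. An approximate (1+1)D theory based on image beams was given in [8]. Shi, Li and Guo prescribed a positive value of the nonlinear index on the interface, first in (1+1)D [9] and then in (2+1)D [10]. Their simulations led them to report stable single and dipole solitons without a power threshold. We know of no rigorous existence or stability result for this model.

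In this paper we settle the threshold question for the flat interface of [10] between semi-infinite media, for all parameter values. Single solitons are thresholdless precisely above an explicit boundary value (Theorem 1). Dipoles are never thresholdless (Theorem 2), which corrects the conclusion of [10]. For large $d^2\phi_d$ we determine the threshold and cutoff of the dipoles (Theorem 3) and prove their spectral stability (Theorem 4).

We use the stability method of Cazenave and Lions [11] and, for odd states, a binding argument of the type used for the Choquard equation [12]. Our reduction to one dimension resembles that for nodeless states in partial harmonic traps [13,14]. The last step uses the generalized eigenvalue formulation studied in [15].

## 2. Theoretical Model

Let the nonlinear medium fill $y>0$. The normalized equations of [10] are

$$
\begin{aligned}
&i\partial_za+\tfrac12\Delta a+(\beta_1+\phi)a=0,\qquad d^2\Delta\phi-\phi+|a|^2=0 &&(y>0),\\
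&i\partial_za+\tfrac12\Delta a+\beta_2a=0 &&(y<0).
\end{aligned}
$$

At $y=0$ the field and its normal derivative are continuous, and $\phi=\phi_d>0$. The beams in [10] are assumed to be much narrower than the sample, so we take both media to be semi-infinite. A finite box also has linear odd modes, but they extend across its whole width.

Put

$$A=2d^2\phi_d,\qquad D=2d^2(\beta_1-\beta_2),\qquad t=\frac{z}{2d^2},\qquad \psi=\sqrt2\,d\,a\,e^{-i\beta_1z},$$

and measure $x,y$ in units of $d$. As in [9], the index splits into two parts, $2d^2\phi=Ae^{-y}+G|\psi|^2$. Here $G$ is the Dirichlet inverse of $1-\Delta$ on $y>0$, extended by zero. We obtain

$$i\psi_t+\Delta\psi+V\psi+(G|\psi|^2)\psi=0,\qquad V(y)=\begin{cases}Ae^{-y},&y>0,\\-D,&y<0.\end{cases}\tag{1}$$

The power $P=\|\psi\|^2$ is twice the energy flow $U$ of [10]. Unmarked norms and products are those of $L^2$, and $c,C$ denote positive constants.

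For $y,y'>0$ let $\xi=x-x'$, $r^2=\xi^2+(y-y')^2$ and $r_*^2=r^2+4yy'$. The kernel of $G$ is $[K_0(r)-K_0(r_*)]/2\pi$, so

$$G=\frac1{2\pi}\int_r^{r_*}K_1(\rho)\,d\rho,\qquad -\partial_\xi G=\frac{\xi}{2\pi}\int_r^{r_*}\frac{K_2(\rho)}{\rho}\,d\rho .$$

Since the $K_n$ decrease, $\rho K_1(\rho)\le1$ and $r_*\le r+2y$, we have

$$\frac{yy'K_1(r_*)}{\pi r_*}\le G\le\frac1{2\pi}\min\Big\{K_0(r),\ \log\Big(1+\frac{2y}{|\xi|}\Big)\Big\},\tag{2}$$

$$0\le-\xi\,\partial_\xi G\le\min\Big\{\frac1{2\pi},\ \frac{yy'}{\pi}K_2(|\xi|)\Big\}.\tag{3}$$

The quantity $Q(u)=\langle|u|^2,G|u|^2\rangle$ satisfies

$$Q(u)\le\int_{y>0}|u|^4,\qquad Q(u)\le CP^{3/2}\|\nabla u\|.\tag{4}$$

The second bound follows from $K_0\in L^2$ and the Young and Gagliardo–Nirenberg inequalities. As $G$ maps $L^3$ into $W^{1,\infty}$, the nonlinearity in (1) is locally Lipschitz on $H^1(\mathbb R^2)$. Conservation of power and energy, together with (4), makes all $H^1$ solutions global.

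A soliton is a solution $\psi=u e^{i\lambda t}$ with $u\in H^1$ real:

$$-\Delta u+(\lambda-V)u=\varphi u,\qquad\varphi=Gu^2.\tag{5}$$

Its propagation constant in [10] is $b=\beta_1+\lambda/(2d^2)$. We call it a *single soliton* if $u>0$, and a *dipole* if $u$ is odd in $x$ and positive for $x>0$. A set of solitons is *orbitally stable* if solutions that start close to it in $H^1$ stay close for all $t$.

We next define the critical value $A_*$ and an associated function $f_*$.

* For $D\ge0$, let $A_*$ be the smallest nonnegative root of
$$\sqrt{A_*}\,J_1(2\sqrt{A_*})=\sqrt D\,J_0(2\sqrt{A_*}).$$
Set $f_*=J_0(2\sqrt{A_*}e^{-y/2})$ for $y\ge0$ and $f_*=f_*(0)e^{\sqrt Dy}$ for $y<0$. This function is nondecreasing and tends to $1$. As $D$ goes from $0$ to $\infty$, $A_*$ goes from $0$ to $j_{0,1}^2/4\approx1.446$.
* For $D<0$, let $2\sqrt{A_*}$ be the first positive zero of $J'_{2\sqrt{|D|}}$. Set $f_*=J_{2\sqrt{|D|}}(2\sqrt{A_*}e^{-y/2})$ for $y\ge0$ and $f_*=f_*(0)$ for $y<0$.

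Let $\lambda_c=\max(0,-D)$. In both cases $f_*$ is a bounded positive $C^1$ solution of $f_*''=(\lambda_c-V)f_*$ for $A=A_*$. Hence, for $u=f_*p$,

$$\int|\nabla u|^2+(\lambda_c-V)u^2=\int f_*^2|\nabla p|^2-(A-A_*)\int_{y>0}e^{-y}u^2.\tag{6}$$

If $A>A_*$, a wide cutoff $p(y)$ makes the one-dimensional version of (6) negative. The operator $-\partial_y^2-V$ then has a simple isolated lowest eigenvalue $-\lambda_0<-\lambda_c$, with a positive normalized eigenfunction $f$. In this case we write

$$H=-\partial_y^2-V+\lambda_0\ge0,\qquad\lambda=\lambda_0+\kappa^2,\qquad b_0=\beta_1+\frac{\lambda_0}{2d^2}.$$

Single solitons and dipoles have $\kappa^2>0$. Otherwise $v(x)=\int uf\,dy$, which satisfies $v''\le\kappa^2v$ for $x>0$, would be positive, concave and square integrable on a half-line. We take $\kappa>0$. By the standard decay of eigenfunctions below the essential spectrum [16], $u$ and $u_x$ decay in $H^2$ at every exponential rate below $\kappa$.

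## 3. Analytical results

### 3.1. Single surface solitons

For $A>A_*$ define

$$q(u)=\|u_x\|^2+\langle u,Hu\rangle,\qquad E=q-\tfrac12Q,\qquad N=q+\kappa^2P.$$

Let $\mathcal X$ be either $H^1$ or its subspace of functions odd in $x$, and put

$$e_{\mathcal X}(P)=\inf\{E(u):u\in\mathcal X,\ \|u\|^2=P\},\qquad M_{\mathcal X}(\kappa)=\inf_{u\in\mathcal X}\frac{N(u)^2}{Q(u)}.$$

We write $e,M$ for the full space and $e_o,M_o$ for the odd one. Minimizers of $e$ are called *ground states*, and those of $e_o$ *ground-state dipoles*.

**Theorem 1.** *(a) If $A\le A_*$, the powers of all single solitons and dipoles are bounded below by a positive constant. For $D\ge0$ one has $P\ge J_0(2\sqrt{A_*})^4$.*

*(b) If $A>A_*$, ground states exist for every $P>0$. They are single solitons up to a phase and form an orbitally stable set. Their propagation constant increases strictly with $P$ and tends to infinity.*

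*Proof of (a).* The function $u$ is positive in the quadrants $\{x>0,\pm y>0\}$, which contain arbitrarily large discs. Testing (5) with the first Dirichlet eigenfunctions of such discs gives $\lambda\ge\lambda_c$. By (5) and (6),

$$0<T:=\int f_*^2|\nabla p|^2\le Q(u),\qquad p=u/f_*.$$

Let $D\ge0$ and $j=f_*(0)$, so that $j\le f_*\le1$ on $y>0$. Ladyzhenskaya's inequality on that half-plane reads $\int p^4\le\|p\|^2\|\nabla p\|^2$. With (4) it gives $T\le j^{-4}PT$, as claimed.

Let $D<0$. Since $f_*$ is constant on $y<0$, we have $\int u(x,0)^2dx\le2\sqrt{PT}$. Since $f_*(y)^2\int_0^yf_*^{-2}$ is bounded for $y>0$,

$$\sup_{y>0}u^2\le Cu(x,0)^2+C\int f_*^2p_y^2\,dy.$$

Also $\sup_x\int u^2dy\le\|u\|\|u_x\|\le\sqrt{PT}$. Thus (4) gives $T\le C\sqrt{PT}(\sqrt{PT}+T)$, that is, $1\le C(P+\sqrt{PT})$. By (4) and (5), $T$ is bounded when $P\le1$. So $P$ cannot be small. ∎

For part (b) we first collect some properties of the two variational problems. By (4), $e_{\mathcal X}>-\infty$ and $M_{\mathcal X}>0$. The trial functions $L^{-1/2}\chi(x/L)f(y)$ have $q=O(L^{-2})$ and $Q\ge c/L$, so $e_{\mathcal X}<0$. Multiplying a function by a constant, and using $q\ge0$, gives

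$$e_{\mathcal X}(P')\ge(P'/P)^2e_{\mathcal X}(P)\quad(P'\le P),\qquad e_{\mathcal X}(P)+\kappa^2P\le\tfrac12M_{\mathcal X}(\kappa).\tag{7}$$

A minimizer of either problem solves (5) after multiplication by a constant, and then

$$N=Q,\qquad E+\kappa^2P=\tfrac12Q.\tag{8}$$

In particular, $E<0$ forces $\kappa^2>0$. Comparison with $|u|$ or $\operatorname{sgn}(x)|u|$, and the strong maximum principle, show that a minimizer is a constant multiple of a single soliton or a dipole, respectively. The same remarks on minimizers apply in the bulk, where $V=0$, $G=(1-\Delta)^{-1}$, and the constant $\lambda_0$ is kept in $q$.

The Dirichlet condition repels a beam from the interface. The next lemma shows that escape into the bulk is nevertheless unfavorable.

**Lemma 1.** *Let $A>A_*$ and $\kappa>0$. Suppose that $R\in\mathcal X$ is positive for $x>0$ and solves $-\Delta R+\lambda R=\Phi R$, where $\Phi=(1-\Delta)^{-1}R^2$. Then $M_{\mathcal X}(\kappa)<Q_0:=\int\Phi R^2$.*

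*Proof.* We construct a trial function for $D\ge0$, using only $\lambda>0$ and $A>A_*$. For $D<0$ the one for $D=0$ serves, because lowering $D$ at fixed $\lambda$ lowers $N$.

Put $\alpha=\min(1,2\sqrt\lambda)$. The functions $R^2$, $\Phi$ and $\nabla\Phi$ decay at every rate below $\alpha$. Hopf's lemma and the maximum principle give

$$R\ge c\,x\,K_1(\sqrt\lambda\rho)/\rho\qquad\text{for }x>0,\quad\rho=\sqrt{x^2+y^2}\ge1.\tag{9}$$

Now shift $R$ and $\Phi$ a distance $\ell$ into the nonlinear medium. Set $u=f_*R$, $\tau=e^{-3\alpha\ell/4}$, and

$$I_1=\int(1-f_*^2)\Phi R^2,\qquad I_2=(A-A_*)\int_{y>0}e^{-y}u^2,\qquad\Gamma(\ell)=\int(f_*^2)'R^2.$$

Since $0\le1-f_*^2\le C\min(1,e^{-y})$, both $I_1$ and $I_2$ are $O(\tau)$. The core of the beam contributes at least $ce^{-\ell}$ to $I_2$. By (9), the square $(1,2)\times(0,1)$ contributes at least $c\ell^{-3}e^{-2\sqrt\lambda\ell}$. Hence $\tau^2=o(I_2)$.

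Testing the equation for $R$ with $f_*^2R$ and using (6) gives

$$N(u)=Q_0-I_1-I_2+\tfrac12\Gamma'(\ell).$$

Because $\Gamma\ge0$ and $\Gamma\to0$, there are arbitrarily large $\ell$ with $\Gamma'(\ell)\le0$. We use only these.

Let $\chi(y)$ increase from $0$ at $y\le0$ to $1$ at $y\ge1$, and let $Z=(1-\chi)\Phi\ge0$. Then $\|Z\|_{H^1}=O(\tau)$ and $\langle\Phi,Z\rangle_{H^1}=\int ZR^2$. Dirichlet's principle and $u^2\le R^2$ give

$$Q(u)\ge2\int(\Phi-Z)u^2-\|\Phi-Z\|_{H^1}^2\ge Q_0-2I_1-O(\tau^2).$$

The terms $I_1$ cancel to first order in the quotient, so $N(u)^2/Q(u)\le Q_0-2I_2+O(\tau^2)<Q_0$. ∎

**Lemma 2.** *Let $A>A_*$. Every minimizing sequence for $e(P)$, or for $M(\kappa)$ with $N=1$, has a subsequence that converges in $H^1$ after translations in $x$. In the odd space the same holds without translations, provided that $e_o(P)<2e(P/2)$, respectively $M_o(\kappa)<2M(\kappa)$.*

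*Proof.* The sequence is bounded in $H^1$. By the profile decomposition [17], a subsequence can be written, for each $I$, as

$$u_n=\sum_{i\le I}v^i(\cdot-\mathbf x_n^i)+r_n^I.$$

The centers $\mathbf x_n^i=(x_n^i,y_n^i)$ move apart, $r_n^I(\cdot+\mathbf x_n^i)\rightharpoonup0$ for $i\le I$, and $\lim_I\limsup_n\|r_n^I\|_{L^4}=0$. We may assume that each $y_n^i$ is zero or tends to $\pm\infty$.

In the full space, call each profile a *block*. In the odd space, a block is an odd profile with $x_n^i=0$, or a pair of mirror-image profiles with $|x_n^i|\to\infty$. Let $P_B,q_B,Q_B$ be the limits of $P,q,Q$ on the translated block $B$. The cross terms vanish in the limit, and $q\ge0$. Therefore

$$\sum P_B\le\lim\|u_n\|^2,\qquad\sum q_B\le\lim q(u_n),\qquad\sum Q_B=\lim Q(u_n).$$

Each block is a competitor in $\mathcal X$. Using (7), we get for the two problems

$$e_{\mathcal X}(P)\ge\sum E_B\ge e_{\mathcal X}(P)\sum(P_B/P)^2,\qquad\frac1{M_{\mathcal X}}=\sum Q_B\le\frac{\sum N_B^2}{M_{\mathcal X}}.$$

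So there is exactly one block. It has $P_B=P$, respectively $N_B=1$, and attains the infimum.

A mirror pair has $E_B\ge2e(P/2)$, respectively $N_B^2/Q_B\ge2M$, and is excluded by hypothesis. A profile with $y_n\to-\infty$ has $Q_B=0$ and cannot attain the infimum. A profile with $y_n\to+\infty$ minimizes the bulk problem in $\mathcal X$. By (8) it yields a solution $R$ with $Q_0=2e_{\mathcal X}(P)+2\kappa^2P$, respectively $Q_0=M_{\mathcal X}$. This contradicts Lemma 1 and (7).

Thus $y_n=0$. No part of $P$ or $q$ is lost in the limit, so the convergence is strong. ∎

*Proof of Theorem 1(b).* Lemma 2 gives existence. Compactness of all minimizing sequences and conservation of $E$ and $P$ give orbital stability, as in [11].

Let $\sqrt{P_i}\,w_i$ be ground states with $P_1<P_2$. Each $w_i$ minimizes $q-\frac12P_iQ$ on the unit sphere, so $Q(w_1)\le Q(w_2)$. By (8),

$$\kappa_i^2=-e(P_i)/P_i+\tfrac12P_iQ(w_i).$$

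By (7), this increases strictly with the power and is unbounded. ∎

### 3.2. Dipole surface solitons

Let $P_{\rm th}$ be the infimum of the powers of all dipoles, whether or not they minimize the energy.

**Theorem 2.** *(a) $P_{\rm th}>0$ for all $A>0$ and all $D$.*

*(b) Let $A>A_*$. A dipole exists for every $\kappa>1$, that is, for every $b>b_0+1/(2d^2)$. If a ground state of power $P/2$ has $\kappa>1$, as happens for all large $P$, then ground-state dipoles of power $P$ exist. Their set is orbitally stable under odd perturbations.*

*Proof of (b).* Let $v$ be a single soliton with $\kappa>1$, and fix $1<\alpha<\kappa$. Cut $v$ off between $|x|=\ell-1$ and $|x|=\ell$ to obtain $v_\ell$. This changes $N$ and $Q$ by $O(e^{-2\alpha\ell})$. For $u=v_\ell(x-\ell,y)-v_\ell(-x-\ell,y)$, the lower bound in (2) gives

$$N(u)=2Q(v)+O(e^{-2\alpha\ell}),\qquad Q(u)\ge2Q(v)+c\ell^{-3/2}e^{-2\ell}-O(e^{-2\alpha\ell}).$$

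Hence $M_o(\kappa)<2Q(v)$. If $v$ minimizes $M$, this says $M_o<2M$. If $v$ is a ground state of power $P/2$, then (7) and (8) give $e_o(P)<2e(P/2)$. Lemma 2 and the argument of [11] complete the proof. ∎

For part (a) we need two estimates, valid for single solitons and dipoles when $A>A_*$. Multiply (5) by $2xu_x+u$, symmetrize the double integral, and use (3):

$$2\|u_x\|^2=-\tfrac12\iint\xi\,\partial_\xi G\;u^2(x,y)\,u^2(x',y')\le\frac{P^2}{4\pi}.\tag{10}$$

Thus $\rho(x)=\int u^2dy$ satisfies $\|\rho\|^2\le P\sup\rho\le P^{3/2}\|u_x\|\le P^{5/2}$. The upper bound in (2) and the Cauchy–Schwarz inequality in $x'$ now give, with an absolute constant,

$$0\le\varphi(x,y)\le CP^{5/4}\min(y_+,1)^{1/2}.\tag{11}$$

The following lemma compares the repulsion and the attraction between the two poles.

**Lemma 3.** *Suppose that $H\ge\nu(1-|f\rangle\langle f|)$ with $\nu>0$, and put $\theta=\frac12\min(\sqrt\nu,\|y_+f\|^{-1})$. Let $u$ be a dipole with $\kappa^2\le\min(1,\nu/8)$. Assume that $\varphi(x,\cdot)\le\frac14(H+\nu)$ as quadratic forms in $y$, for every $x$. Then $P\ge c\theta^2$, with an absolute constant $c$.*

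*Proof.* Norms and products in this proof are taken in $y$, at fixed $x\ge0$. Put

$$\zeta=\sqrt{1+\theta y_+},\qquad n(x)=\|\zeta u\|,\qquad v(x)=\langle u,f\rangle,\qquad\delta=v'(0).$$

Since $v(0)=0$ and $v''\le\kappa^2v$, we have $0<v\le\delta\sinh(\kappa x)/\kappa$ for $x>0$. In particular, $\delta>0$.

The choice of $\theta$ gives $\zeta'^2\le\nu/16$ and $\|(\zeta-1)f\|\le\frac14$. The latter implies $\langle\zeta u,f\rangle^2\le2v^2+n^2/8$. From $u_{xx}=(H+\kappa^2-\varphi)u$ we obtain

$$
\begin{aligned}
nn''&\ge\langle\zeta u,(H-\varphi)\zeta u\rangle-\|\zeta'u\|^2\\
&\ge\tfrac34\nu\big(\tfrac78n^2-2v^2\big)-\tfrac14\nu n^2-\tfrac1{16}\nu n^2\ \ge\ \tfrac14\nu(n^2-6v^2).
\end{aligned}
$$

Integration gives $\int_0^\infty n^2\le6\int_0^\infty v^2\le3P$. As $v\le n$, we also have $-n''+\frac14\nu n\le\frac32\nu v$. Since $\kappa^2\le\min(1,\nu/8)$, the maximum principle yields

$$n\le12\,\delta\sinh(\kappa x)/\kappa\le12\,\delta\sinh x.\tag{12}$$

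Next multiply (5) by $2u_x$ and integrate over $x>0$. The force of that half of the beam on itself cancels by antisymmetry. What remains, together with (3), gives

$$
\begin{aligned}
\delta^2\le\|u_x(0,\cdot)\|^2&=-\iint_{x,x'>0}\partial_\xi G(x+x',y,y')\,u^2(x,y)\,u^2(x',y')\\
&\le\frac1{\pi\theta^2}\int_0^\infty\!\!\int_0^\infty\frac{K_2(x+x')}{x+x'}\,n(x)^2n(x')^2\,dx\,dx'.
\end{aligned}
$$

The function $K_2(x+x')\sinh x\sinh x'$ is bounded. Applying (12) to one factor $n(x)$ and one factor $n(x')$, and then Hilbert's inequality, we get

$$\delta^2\le\frac{C\delta^2}{\theta^2}\int_0^\infty\!\!\int_0^\infty\frac{n(x)n(x')}{x+x'}\,dx\,dx'\le\frac{C\delta^2P}{\theta^2}.$$

Division by $\delta^2$ proves the lemma. ∎

*Proof of Theorem 2(a).* The case $A\le A_*$ is in Theorem 1(a). For $A>A_*$, let $\nu$ be the spectral gap of $H$. By (8) and (11), $\kappa^2\le\sup\varphi\le CP^{5/4}$. A dipole of sufficiently small power therefore satisfies the hypotheses of Lemma 3, which bounds its power from below. ∎

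### 3.3. Cutoff and threshold of the dipoles

The dipoles displayed in [10] have $A$ between $800$ and $8000$, so we now consider large $A$. Let $a_1\approx-2.338$ and $a_2\approx-4.088$ be the first zeros of the Airy function. Put

$$F(s)=\frac{\operatorname{Ai}(s+a_1)}{\operatorname{Ai}'(a_1)}\,\mathbf 1_{s>0},\qquad\gamma=\int_0^\infty\!\!\int_0^\infty\min(s,s')\,F(s)^2F(s')^2\,ds\,ds'.$$

**Theorem 3.** *There are absolute constants $A_0,c_0,c_1>0$ such that the following holds for $A\ge A_0$ and $D\ge-A/2$.*

*(a) For $0<\kappa\le c_1A^{1/3}$, a dipole with $P\le c_0A^{2/3}$ exists if and only if $\kappa>1$.*

*(b) As $A\to\infty$, uniformly in $D$,*

$$P_{\rm th}=\big(8/\gamma+o(1)\big)A^{1/3},$$

*and ground-state dipoles exist at every power above $(1+o(1))P_{\rm th}$.*

Put $\varepsilon=A^{-1/3}$, $\eta=\varepsilon^2P$ and $y=\varepsilon s$. Then $h:=\varepsilon^2H=-\partial_s^2+W-h_0$, where $h_0$ is the lowest eigenvalue of $-\partial_s^2+W$ and

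$$W=\frac{1-e^{-\varepsilon s}}{\varepsilon}\quad(s>0),\qquad W=\varepsilon^2(A+D)\ge\frac1{2\varepsilon}\quad(s<0).$$

As $\varepsilon\to0$, normalized sequences with $\int(p'^2+Wp^2)$ bounded are precompact in $L^2$, and their limits vanish on $s<0$. Also $W\uparrow s$ on $s>0$. By Fatou's lemma and the min–max principle, the first two eigenvalues tend to $|a_1|$ and $|a_2|$. The normalized ground state $F_\varepsilon$ tends to $F$ in $L^2$. For small $\varepsilon$ we therefore have $A>A_*$ and

$$h\ge1-|F_\varepsilon\rangle\langle F_\varepsilon|,\qquad W\le h+3,\qquad\|s_+F_\varepsilon\|\le C.\tag{13}$$

The last bound holds because $W-h_0\ge1$ for $s\ge5$, which gives uniform exponential decay.

*Proof of (a).* By (13) we may take $\nu=\varepsilon^{-2}$ in Lemma 3, with $\theta\ge c/\varepsilon$. By (11) and (13),

$$\varepsilon^2\varphi\le C\eta^{5/4}W^{1/2}\le C\eta^{5/4}(h+1).$$

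If $\eta\le c_0$ is small and $\kappa\le1$, the lemma applies and gives $\eta\ge c$. This is impossible once $c_0<c$.

For $1<\kappa\le1/\varepsilon$, test $M_o$ with $\chi(\kappa x)f(y)$, where $\chi$ is a fixed odd test function equal to $1$ on $[1,3]$. Here $N=C\kappa$. By (2), $G\ge c$ for $|\xi|\le\varepsilon$ and $y,y'\in(\varepsilon,2\varepsilon)$, so $Q\ge c\varepsilon/\kappa$. The dipole that minimizes $M_o$ thus satisfies $\kappa^2P\le M_o\le C\kappa^3/\varepsilon$. It has $P\le c_0A^{2/3}$ if $c_1$ is small enough. ∎

For part (b), and for the stability proof, we consider arbitrary sequences of single solitons or dipoles with $\varepsilon,\eta\to0$. We omit the index and pass to subsequences freely. Set

$$k=\varepsilon P,\qquad X=kx,\qquad u=P\,w(X,s),\qquad\omega=\kappa^2/k^2.$$

Then $\|w\|=1$, and (5) becomes

$$-w_{XX}+\eta^{-2}hw+\omega w=(\mathcal Gw^2)w,\tag{14}$$

where $\mathcal G$ is the Dirichlet inverse of $-\partial_s^2-\eta^2\partial_X^2+\varepsilon^2$ on $s>0$. Define

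$$\tilde q(p)=\|p_X\|^2+\eta^{-2}\langle p,hp\rangle,\qquad\|p\|_*^2=\tilde q(p)+\|p\|^2.$$

The energy is $E=Pk^2[\tilde q(w)-\frac12\langle w^2,\mathcal Gw^2\rangle]$. For real $p$ write $p=\bar p(X)F_\varepsilon+p^\perp$, with $\bar p=\int pF_\varepsilon\,ds$. By (13), $\|p^\perp\|\le\eta\|p\|_*$.

**Lemma 4.** *Uniformly over real functions $p_1,\dots,p_4$,*

$$\langle p_1p_2,\mathcal G(p_3p_4)\rangle=\gamma\int\bar p_1\bar p_2\bar p_3\bar p_4\,dX+o(1)\prod_i\|p_i\|_*.\tag{15}$$

*Moreover, $\|w\|_*$ and $\omega$ are bounded.*

*Proof.* At Fourier frequency $\xi$ in $X$, the kernel of $\mathcal G$ is

$$G_m(s,s')=\frac{e^{-m|s-s'|}-e^{-m(s+s')}}{2m},\qquad m^2=\varepsilon^2+\eta^2\xi^2.$$

As operators, $G_m\le G_\varepsilon$. Pointwise, $G_m\le\min(W(s),W(s'))\le\sqrt{W(s)W(s')}$. Consequently

$$\langle p_1p_2,\mathcal G(p_1p_2)\rangle\le\int\Big(\int W^{1/2}|p_1p_2|\,ds\Big)^2dX\le\|p_1\|\,\|\partial_Xp_1\|\,\|W^{1/2}p_2\|^2.\tag{16}$$

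By (13), (16) and Cauchy–Schwarz, replacing any $p_i$ in (15) by $\bar p_iF_\varepsilon$ costs $O(\eta^{1/2})\prod\|p_i\|_*$. The remaining form has the Fourier multiplier $\langle F_\varepsilon^2,G_mF_\varepsilon^2\rangle$. By (13), this multiplier is bounded and tends to $\gamma$ locally uniformly in $\xi$. Since $H^1(\mathbb R)$ is an algebra, (15) follows.

Let $T_1=\|w_X\|^2$ and $T_2=\eta^{-2}\langle w,hw\rangle$. Equation (10) gives $T_1\le1/\eta$. Testing (14) with $w$ and using (16),

$$T_1+T_2+\omega\le\sqrt{T_1}\,(3+\eta^2T_2)\le3\sqrt{T_1}+\eta^{3/2}T_2.$$

This bounds all three terms. ∎

Projecting (14) on $F_\varepsilon$ now gives $-\bar w''+\omega\bar w-\gamma\bar w^3\to0$ in $H^{-1}(\mathbb R)$. For $\omega>0$ the nonzero $H^1$ solutions of the limit equation are, up to sign and translation,

$$S_\omega=\sqrt{2\omega/\gamma}\,\operatorname{sech}(\sqrt\omega X),\qquad\|S_\omega\|^2=4\sqrt\omega/\gamma.$$

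*Proof of Theorem 3(b).* Take dipoles with $\omega\to\omega_\infty>0$. By (14) and (15), $\omega\le\gamma\sup\bar w^2+o(1)$. If $\ell>0$ is a maximum point of $\bar w$, it follows that $\bar w(\cdot+\ell)\to S_{\omega_\infty}$ locally uniformly. The limit has no zero while $\bar w(0)=0$, so $\ell\to\infty$. Fatou's lemma gives $4\sqrt{\omega_\infty}/\gamma\le\frac12$.

Thus $\kappa\le(\gamma/8+o(1))\varepsilon P$ for every sequence of dipoles with $\varepsilon,\eta\to0$. Since $\kappa>1$ by part (a), the lower bound on $P_{\rm th}$ follows.

Now take ground states or ground-state dipoles. By Lemma 4,

$$\frac{E}{Pk^2}=\int\Big(\bar w'^2-\frac\gamma2\bar w^4\Big)dX+\tilde q(w^\perp)+o(1).$$

Compare with the trial functions $\chi(X)F_\varepsilon$, where $\chi$ is one soliton or an odd pair of distant solitons. This shows that $\|w^\perp\|_*\to0$. It also shows that $\bar w$, respectively $\bar w\mathbf 1_{X>0}$, is a minimizing sequence for the one-dimensional energy at power $1$, respectively $\frac12$. Nonnegative minimizing sequences converge in $H^1$, after translation, to the sech soliton of that power [11].

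For ground states we conclude that $\omega\to(\gamma/4)^2$. For ground-state dipoles, with $S=S_{(\gamma/8)^2}$,

$$\omega\to(\gamma/8)^2,\qquad\|\bar w-S(\cdot-\ell)\|_{H^1(0,\infty)}+\|w^\perp\|_*\to0,\qquad\ell\to\infty.\tag{17}$$

In particular, for fixed $\delta>0$ and small $\varepsilon$, ground states with $\varepsilon P=4/\gamma+\delta$ have $\kappa>1$. By Theorem 1(b), so do all ground states of larger power. Theorem 2(b) then gives ground-state dipoles whenever $\varepsilon P\ge8/\gamma+2\delta$. ∎

### 3.4. Stability of the dipoles

Theorem 2 does not cover perturbations that transfer power from one pole to the other. To include them we linearize about $w$:

$$\Lambda p_+=L_-p_-,\qquad\Lambda p_-=-L_+p_+,\tag{18}$$

$$L_-=-\partial_X^2+\eta^{-2}h+\omega-\mathcal Gw^2,\qquad L_+p=L_-p-2w\,\mathcal G(wp).$$

The dipole is *spectrally stable* if the spectrum of (18) lies on the imaginary axis. The operator in (18) is a bounded, relatively compact perturbation of a skew-adjoint one. Any spectrum off that axis therefore consists of eigenvalues.

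**Theorem 4.** *The constants $A_0,c_0$ can be chosen so that, for $A\ge A_0$ and $D\ge-A/2$, every ground-state dipole with $P\le c_0A^{2/3}$ is spectrally stable.*

*Proof.* It suffices to prove stability far along any sequence with $\varepsilon,\eta\to0$, for which (17) holds. The operators $L_\pm$ preserve parity in $X$.

*Step 1: odd perturbations.* On odd functions $L_-\ge0$, with kernel spanned by $w$, because $w>0$ for $X>0$. By minimality, $L_+\ge0$ on odd functions orthogonal to $w$. If $\operatorname{Re}\Lambda\ne0$, then (18) implies $p_+\perp w$ and

$$\langle L_+p_+,p_+\rangle+\langle L_-p_-,p_-\rangle=0.$$

Hence $L_-p_-=0$, and so $p_+=p_-=0$. In the remaining steps we restrict $L_\pm$ to even functions.

*Step 2: lower bounds.* Put $l_\pm=-\partial_X^2+(\gamma/8)^2-(2\pm1)\gamma S^2$. It is known [18] that $l_-$ is $H^1$-coercive on $\{S\}^\perp$, and $l_+$ on $\{S,XS\}^\perp$. By (15) and (17),

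$$
\begin{aligned}
\langle L_\pm p,p\rangle={}&2\int_0^\infty\big[\bar p'^2+\omega\bar p^2-(2\pm1)\gamma S(X-\ell)^2\bar p^2\big]dX\\
&+\tilde q(p^\perp)+\omega\|p^\perp\|^2+o(1)\|p\|_*^2.
\end{aligned}
$$

Split the integral by a partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ for $X\le\ell/4$ and $\chi_1=1$ for $X\ge\ell/2$. The localization error is $O(\ell^{-2})\|p\|^2$, and $S(X-\ell)$ is uniformly small on the support of $\chi_2$. Applying the coercivity of $l_-$ to $\chi_1\bar p$, and using (17), gives

$$\langle L_-p,p\rangle\ge c\|p\|_*^2-C\langle p,|w|\rangle^2.\tag{19}$$

Let $\rho=\big||X|-\ell\big|$, $\alpha^2=c/2$ and $Z=e^{\alpha\min(\rho,n)}|w|$. The equation $L_-w=0$ implies $\langle L_-Z,Z\rangle\le\alpha^2\|Z\|^2$. By (19), for every $R>0$,

$$\|Z\|_*\le C\langle Z,|w|\rangle\le Ce^{\alpha R}+C\|w\|_{L^2(\rho>R)}\|Z\|.$$

By (17), a large fixed $R$ lets us absorb the last term. Letting $n\to\infty$, we find

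$$\big\|e^{\alpha\rho}|w|\big\|_*\le C.\tag{20}$$

It follows that $\rho\,[\,|w|-S(|X|-\ell)F_\varepsilon]\to0$ in $L^2$. The same localization, now with the coercivity of $l_+$, therefore gives

$$\langle L_+p,p\rangle\ge c\|p\|_*^2-C\langle p,|w|\rangle^2-C\big\langle p,(|X|-\ell)|w|\big\rangle^2.\tag{21}$$

*Step 3: the negative eigenvalue of $L_-$.* Since $w$ changes sign, $L_-$ has a lowest eigenvalue $-\mu<0$. Its normalized eigenfunction $g$ is positive and even.

The distribution $L_-|w|$ is supported on $X=0$, and the form of $L_-$ is uniformly bounded in $\|\cdot\|_*$. Inserting cutoffs near $X=0$ and using (20), we get

$$|\langle L_-|w|,p\rangle|\le\tau\|p\|_*,\qquad\tau=Ce^{-\alpha\ell}.$$

Write $g=\vartheta|w|+r$, with $r\perp|w|$ and $0<\vartheta\le1$. Testing $L_-g=-\mu g$ with $r$ and using (19) gives $\|r\|_*\le C\tau$. Testing it with $|w|$ gives $\mu\le C\tau$. Thus $\|g-|w|\|\le C\tau$, and (19) shows that $L_-\ge c$ on $\{g\}^\perp$.

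Consequently $L_-$ is invertible on even functions. The form $B(p,p')=\langle L_-^{-1}p,p'\rangle$ has exactly one negative direction, and

$$B(p,p)\le-\mu^{-1}|\langle p,g\rangle|^2+C\|p\|^2.\tag{22}$$

*Step 4: a positive combination.* Let $Y$ be the space of even functions orthogonal to $Xw=|X||w|$. On $Y$ we have $\langle p,(|X|-\ell)|w|\rangle=-\ell\langle p,|w|\rangle$. Since $\ell\tau\to0$, inequality (21) becomes

$$\langle L_+p,p\rangle\ge c\|p\|_*^2-C_1\ell^2|\langle p,g\rangle|^2.$$

Put $\sigma=C_1\ell^2\mu$. This is positive and tends to zero. By (22),

$$\langle L_+p,p\rangle-\sigma B(p,p)\ge(c-C\sigma)\|p\|_*^2>0\qquad(0\ne p\in Y).\tag{23}$$

The forms are real, so (23) also holds for complex $p$.

*Step 5: even perturbations.* Let $\Lambda\ne0$ be an eigenvalue, and put $p=p_+$ and $\Omega=-\Lambda^2$. Then $p\ne0$ and $L_+p=\Omega L_-^{-1}p$. The identities $L_+w_X=0$ and $L_-(Xw)=-2w_X$ show that $p\in Y$. By (23),

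$$(\Omega-\sigma)B(p,p)>0,$$

so $\Omega$ is real.

Suppose $\Omega<0$. We may take $p$ real, and $B(p,p)<0$. Since $\langle w_X,Xw\rangle=-\frac12$, we can write

$$g=\alpha_1w_X+\alpha_2p+p',\qquad p'\in Y,\quad B(p,p')=0.$$

Because $B$ has only one negative direction, $B(p',p')\ge0$. Then $\langle L_+p',p'\rangle\ge0$ by (23). Also $\langle L_+p,p'\rangle=\Omega B(p,p')=0$. Therefore

$$\langle L_+g,g\rangle=\alpha_2^2\,\Omega B(p,p)+\langle L_+p',p'\rangle\ge0.$$

But $L_+\le L_-$, so $\langle L_+g,g\rangle\le-\mu<0$. This contradiction shows that $\Omega>0$, and $\Lambda$ is imaginary. ∎

## 4. Conclusion

We have determined when a flat interface with a prescribed nonlinear index guides (2+1)D solitons of arbitrarily low power. For single solitons this happens exactly when $2d^2\phi_d>A_*$, and a stable set of ground states then exists at every power. For dipoles it never happens.

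For large $d^2\phi_d$, the threshold energy flow and the cutoff of the low-power dipoles are

$$U_{\rm th}=\Big(\frac4\gamma+o(1)\Big)(2d^2\phi_d)^{1/3},\qquad b_{\rm co}=b_0+\frac1{2d^2}.$$

At $d=20$ the offset $1/(2d^2)$ is only $1/800$, which may explain why no threshold was seen in [10]. The ground-state dipoles are spectrally stable up to energy flows of order $(d^2\phi_d)^{2/3}$.

Theorems 1 and 2 cover all parameter values, whereas the constants in Theorems 3 and 4 are not explicit. We have not treated corner solitons, the spectral stability of dipoles at higher powers, or their nonlinear stability under perturbations that break the odd symmetry.
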